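\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\numberwithin{equation}{section}

\title[Persistence in many variables]{\bf Persistence probability of random Weyl and Kostlan polynomials in many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact logarithmic asymptotics of the probability that a Gaussian Weyl or Kostlan polynomial has no real zero, as the number $n$ of variables tends to infinity, uniformly in the even degree $d\ge4$. The exponent is explicit. It involves the ground state energy of a spherical spin glass and, in the Weyl case, an elliptic integral. For instance, a random quartic form is positive with probability $\exp(-(0.536\ldots+o(1))n^3)$.
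\end{abstract}

\section{Introduction}
Let $a_\alpha$, $\alpha\in\N^n$, be independent standard normal variables. The Kostlan (or elliptic) form and the Weyl polynomial of degree $d$ in $x\in\R^n$ are
$$f_d(x)=\sum_{|\alpha|=d}a_\alpha\sqrt{\frac{d!}{\alpha!}}\,x^\alpha,\qquad W_d(x)=\sum_{|\alpha|\le d}\frac{a_\alpha}{\sqrt{\alpha!}}\,x^\alpha=\sum_{j=0}^d\frac{f_j(x)}{\sqrt{j!}}.$$
Write $\sph$ for the unit sphere of $\R^n$. For even $d$, we study the persistence probabilities
$$P^K_{n,d}=\pp(f_d(x)>0,\ \forall x\in\sph),\qquad P^W_{n,d}=\pp(W_d(x)>0,\ \forall x\in\R^n).$$
Up to a factor $2$, they are the probabilities that the corresponding random hypersurfaces have no real point. The first is also the solid angle of the cone of nonnegative forms for the Bombieri inner product.

In one variable, the problem goes back to Littlewood and Offord. For polynomials with i.i.d.\ coefficients, Dembo, Poonen, Shao and Zeitouni \cite{DPSZ} proved a power law in the degree, and the exponent is now known to be $3/4$, see \cite{PS,FTZ}. For the two models above, Schehr and Majumdar \cite{SM} predicted decay exponential in $\sqrt d$. Dembo and Mukherjee \cite{DM} proved this for $P^K_{2,d}$, and Can and Pham \cite{CP} showed that
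$$\log P^W_{1,d}=-(2b+o(1))\sqrt d,$$
where $b$ is the persistence exponent of the stationary Gaussian process with covariance $e^{-t^2/2}$. No formula for $b$ is known.

When the number of variables is large, we are aware of the following results.
\begin{itemize}
\item[-] For $d=2$, $P^K_{n,2}$ is the probability that a GOE matrix is positive definite. Dean and Majumdar \cite{DeM} found that $\log P^K_{n,2}\sim-\frac{\log3}{4}n^2$.
\item[-] For fixed $d$, the restriction of $\sqrt n f_d$ to $\sph$ is the Hamiltonian of the pure spherical $d$-spin glass. Huang and Sellke \cite{HS} proved that lower deviations of its maximum have speed at least $n^2$, which gives $P^K_{n,d}\le e^{-cn^2}$.
\item[-] Blekherman \cite{Ble} estimated, for fixed $d$, the volume radius of a section of the cone of nonnegative forms. Such estimates do not identify the exponent of $P^K_{n,d}$.
\end{itemize}

In this paper we compute the exponent in high dimension, for both models and all even $d\ge4$. Put
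$$k=\min(n,d),\qquad \kappa=\frac{n(n+2)\cdots(n+d-2)}{1\cdot3\cdots(d-1)},\qquad F(\lambda)=\frac2\pi\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{1-\lambda\sin^2\vartheta}}.$$
For $p\ge3$, let $E_p$ be the unique solution $E>\eta_p:=2\sqrt{(p-1)/p}$ of
\begin{equation}\label{Ep}
\frac12\log(p-1)=\frac{p-2}{4(p-1)}E^2+\frac{2}{\eta_p^2}\int_{\eta_p}^E\sqrt{y^2-\eta_p^2}\,dy.
\end{equation}
This is the ground state energy of the spherical $p$-spin model \cite{ABC}. We have $E_4=1.794\ldots$. The right side of \eqref{Ep} is $E^2/2+O(1+\log E)$, so $E_p^2\sim\log p$ as $p\to\infty$.

\begin{theo}\label{mth}
As $n\to\infty$, uniformly over all even $d\ge4$,
\begin{itemize}
\item[(a)] $\displaystyle -\log P^K_{n,d}=(1+o(1))\,\frac{nE_k^2}{2}\,\kappa$;
\item[(b)] $\displaystyle -\log P^W_{n,d}=(1+o(1))\,\frac{nE_k^2}{2}\,\kappa\left[F\Big(\frac d{n+d}\Big)+\frac1n\sqrt{\frac{2d}\pi}\right]$.
\end{itemize}
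\end{theo}

The second term in the bracket comes from the ball $|x|\le\sqrt d$, and the first from its exterior. In one variable the exterior is negligible, as shown in \cite{CP}. In high dimension it gives the main term as long as $d\ll(n\log n)^2$.

For Kostlan forms we also obtain a second term, with no restriction on the size of $n$ or $d$.

\begin{theo}\label{thu}
There is an absolute constant $C$ such that for all $n\ge3$ and all even $d\ge4$,
$$\left|\frac{-2\log P^K_{n,d}}{n\kappa}-\log k-\log\log k\right|\le C.$$
\end{theo}

For fixed $n$ and $d\to\infty$ we have $\kappa\sim\mathrm{vol}(\R P^{n-1})(d/2\pi)^{(n-1)/2}$. So Theorem \ref{thu} gives the behaviour, for large $n$, of the higher-dimensional analogue of $b$. It does not give an exact constant for any fixed $n$.

For fixed degree, we determine the whole lower tail of the ground state energy and describe a typical positive form. Let $\sigma$ be the uniform probability measure on $\sph$, and let $\bar f_d=\int f_d\,d\sigma$.

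\begin{theo}\label{thf}
Fix an even $d\ge4$.
\begin{itemize}
\item[(a)] For every real $u<E_d$,
$$\lim_{n\to\infty}\frac{1}{n^{d/2+1}}\log\pp\Big(\max_\sph f_d\le u\sqrt n\Big)=-\frac{(E_d-u)^2}{2\,(d-1)!!}.$$
\item[(b)] Conditionally on $f_d>0$ on $\sph$, the vector $n^{-1/2}(\min_\sph f_d,\bar f_d,\max_\sph f_d)$ converges in probability to $(0,E_d,2E_d)$.
\end{itemize}
\end{theo}

Thus a form of degree $d\ge4$ becomes positive by acquiring a large multiple of $|x|^d$, while its oscillation keeps its usual size. Quadratic forms behave differently: the formula in (a), with $E_2=\sqrt2$ and $u=0$, would give $1$ in place of $\frac14\log3$.

We now outline the proofs. An exponent of the form $\frac12(\text{height})^2\times\text{capacity}$ is the signature of entropic repulsion. It was established for the lattice free field by Bolthausen, Deuschel and Zeitouni \cite{BDZ}, and for stationary fields with a spectral singularity by Feldheim, Feldheim and Muirhead \cite{FFM}. As in these works, the lower bound on the probability comes from a deterministic shift. Their upper bounds use a decoupling of distant regions, which is not available here. We instead construct a random measure that lives where the polynomial is close to its extreme level, and that has almost the energy of an equilibrium measure. Talagrand's transport inequality then gives the sharp constant. (Many nearly orthogonal maxima are also what drives the bound in \cite{HS}.) For large degree, the measure comes from a second moment computation. For fixed degree it is an averaged Gibbs measure. To control its energy, we bootstrap Chatterjee's proof of disorder chaos \cite{Cha} until it gives the optimal overlap scale $n^{-1/2}$.

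Section \ref{s2} collects the Gaussian tools. Theorems \ref{thf} and \ref{thu} are proved in Sections \ref{s3} and \ref{s4}, and together they give Theorem \ref{mth}(a). Part (b) is proved in Section \ref{s5}.

\section{Preliminaries}\label{s2}
Throughout, $n\ge3$ and $d\ge4$ is even. Besides the Sudakov--Fernique and Gaussian concentration inequalities, we use four published results. Let $G$ be a standard Gaussian vector in $\R^N$ with law $\gamma$. For a closed convex set $D$ with $\gamma(D)>0$, let $G_D$ have the law of $G$ conditioned on $D$.
\begin{itemize}
\item[(T1)] \cite{Tal} There is a coupling with $\E|G-G_D|^2\le2\log(1/\gamma(D))$.
\item[(T2)] \cite{Har} For convex $\psi:\R^N\to\R$, we have $\E\psi(G_D-\E G_D)\le\E\psi(G)$.
\item[(T3)] \cite{Roy} For symmetric closed convex sets, $\gamma(D\cap D')\ge\gamma(D)\gamma(D')$.
\item[(T4)] \cite[Theorem 2.12]{ABC} For fixed even $d\ge4$, $n^{-1/2}\max_\sph f_d\to E_d$ in probability. By concentration, the convergence also holds in $L^1$.
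\end{itemize}
The boundary of a convex set is $\gamma$-null and $\gamma$ is symmetric. Hence $P^K_{n,d}=\pp(f_d\le0\text{ on }\sph)$ and $P^W_{n,d}=\pp(W_d\le0\text{ on }\R^n)$. We work with these events.

Consider a field $X(t)=\langle G,\Phi(t)\rangle$, where $\Phi$ is bounded and continuous on a separable metric space $T$. The energy of a finite positive measure $\mu$ on $T$ is
$$\kE(\mu)=\Big|\int\Phi\,d\mu\Big|^2=\iint\mathrm{Cov}(X(t),X(t'))\,\mu(dt)\mu(dt').$$

\begin{lem}\label{key}
Let $u\in\R$ and $P=\pp(X\le u\text{ on }T)$.
\begin{itemize}
\item[(i)] If $P>0$ and $\mu$ is a random positive measure of bounded mass, which may depend on $G$, then
$$\Big(\E\int(X-u)\,d\mu\Big)_+^2\le2\,\E\kE(\mu)\,\log(1/P).$$
\item[(ii)] If $\langle v,\Phi\rangle\ge1$ on $T$ and $h\ge\max(u,0)$, then
$$P\ge e^{-(h-u)^2|v|^2/2}\,\pp(|X|\le h\text{ on }T).$$
\end{itemize}
\end{lem}
\begin{proof}
Let $D=\{y:\langle y,\Phi\rangle\le u\text{ on }T\}$. For every $y\in D$,
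$$\int(X-u)\,d\mu\le\Big\langle G-y,\int\Phi\,d\mu\Big\rangle\le|G-y|\,\kE(\mu)^{1/2}.$$
By (T1), $\E\,\mathrm{dist}(G,D)^2\le2\log(1/P)$. So (i) follows from the Cauchy--Schwarz inequality.

For (ii), let $D'=\{y:|\langle y,\Phi\rangle|\le h\text{ on }T\}$ and $w=(h-u)v$. Then $D'-w\subset D$. Since $D'$ is symmetric, $\gamma(D'-w)=e^{-|w|^2/2}\int_{D'}\cosh\langle w,y\rangle\,\gamma(dy)\ge e^{-|w|^2/2}\gamma(D')$.
\end{proof}

Write $f_j(x)=\langle G,\Phi_j(x)\rangle$, so that $\E f_j(x)f_j(y)=\langle\Phi_j(x),\Phi_j(y)\rangle=\langle x,y\rangle^j$. On the sphere,
\begin{equation}\label{incr}
\E(f_j(x)-f_j(y))^2\le j|x-y|^2,\qquad\text{and hence}\qquad\E\max_\sph f_j\le\sqrt{jn}.
\end{equation}
Let $S$ be the first coordinate of a point with law $\sigma$. Put $m_j=\E|S|^j$ and $\kappa_j=1/m_j$. Then
\begin{equation}\label{rec}
\kappa_{j+2}/\kappa_j=(n+j)/(j+1).
\end{equation}
Thus $\kappa_d=\kappa\le n^{d/2}$, and $m_{2i}\le(2i-1)!!\,n^{-i}$. For even $j$, the vector $v_j=\kappa_j\int\Phi_j\,d\sigma$ satisfies
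\begin{equation}\label{shift}
\langle v_j,\Phi_j(x)\rangle=|x|^j,\qquad|v_j|^2=\kappa_j.
\end{equation}
Stirling's formula, applied to $\kappa=\Gamma(\frac{n+d}2)\Gamma(\frac12)/(\Gamma(\frac{d+1}2)\Gamma(\frac n2))$, gives
\begin{equation}\label{size}
\kappa=e^{O(n)}(1+d/n)^{(n-1)/2}=e^{O(n)}(d/k)^{(n-1)/2}
\end{equation}
with absolute implied constants. The variable $1-S^2$ has law $\mathrm{Beta}(\frac{n-1}2,\frac12)$, which stochastically dominates $\mathrm{Beta}(\frac{n-1}2,1)$. Therefore
\begin{equation}\label{cap}
\pp(1-S^2\le a)\le a^{(n-1)/2},\qquad a\ge0.
\end{equation}
We also use the standard fact that a spherical cap of radius $r\le1$ has measure at least $(cr)^{n-1}$. In particular, $(C/r)^{n-1}$ such caps cover $\sph$.

\section{Persistence probability of Kostlan forms of fixed degree}\label{s3}
In this section $d$ is fixed, constants may depend on $d$, and $f=f_d$. The theorem rests on the following lemma.

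\begin{lem}\label{meas}
For every $\ep>0$ there is $C_\ep$ with the following property. For all large $n$, there is a random probability measure $\mu$ on $\sph$ such that
$$\E\int f\,d\mu\ge(E_d-\ep)\sqrt n,\qquad\E\kE(\mu)\le\kappa^{-1}+C_\ep n^{1-d}.$$
\end{lem}

\noindent{\bf Proof of Theorem \ref{thf}.} (a) By Lemma \ref{key}(ii), \eqref{shift} and (T4),
$$\pp(\max f\le u\sqrt n)\ge(1-o(1))\exp\big(-(E_d+\ep-u)^2n\kappa/2\big).$$
Since $\kappa\sim n^{d/2}/(d-1)!!$ and $d>2$, the energy bound in Lemma \ref{meas} is $(1+o(1))/\kappa$. So for $\ep<E_d-u$, Lemma \ref{key}(i) gives
$$\pp(\max f\le u\sqrt n)\le\exp\big(-(1-o(1))(E_d-\ep-u)^2n\kappa/2\big).$$
Now let $\ep\to0$.

(b) Let $\pp^+$ and $\E^+$ refer to conditioning on positivity. The field $f^\circ=f-\bar f$ has covariance $\langle x,y\rangle^d-\kappa^{-1}$. Relative to this field, the measure $\mu$ has expected energy at most $C_\ep n^{1-d}$, and $\E\int f^\circ d\mu=\E\int f\,d\mu$. For small $\ep$, Lemma \ref{key}(i) yields
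\begin{equation}\label{centred}
\pp\big(\max f^\circ\le(E_d-2\ep)\sqrt n\big)\le e^{-c_\ep n^d}=o(P^K_{n,d}).
\end{equation}
By rotation invariance, $\E^+f$ is constant on $\sph$. The convex functional $\psi(f)=(\max f^\circ-E_d\sqrt n)_+$ is unchanged when a constant is added to $f$. Hence (T2) and (T4) give $\E^+\psi\le\E\psi=o(\sqrt n)$. Together with \eqref{centred}, this shows that $n^{-1/2}\max f^\circ\to E_d$ under $\pp^+$. The same argument applies to $-n^{-1/2}\min f^\circ$.

Positivity forces $\bar f\ge-\min f^\circ$. On the other hand, $\bar f$ is Gaussian with variance $1/\kappa$, so $\pp(\bar f\ge(E_d+\ep)\sqrt n)=o(P^K_{n,d})$ by (a). Thus $n^{-1/2}\bar f\to E_d$ under $\pp^+$, and (b) follows. \hfill$\square$

\medskip
To construct $\mu$, fix $\beta\ge1$. For a form $g$, let $\Gamma_g$ be the probability measure on $\sph$ proportional to $e^{\beta\sqrt n\,g}\sigma$. Let $g,g'$ be Kostlan forms of degree $d$ whose coefficients have correlation $s\in[0,1]$. For even $l\ge2$, put
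$$\varphi_l(s)=\E\iint\langle x,y\rangle^l\,\Gamma_g(dx)\Gamma_{g'}(dy).$$

\begin{lem}\label{chaos}
For fixed $\beta\ge1$ and $s<1$, we have $\varphi_l(s)=O(n^{-l/2})$ for every even $l$. Moreover, $\varphi_d(s)\le\kappa^{-1}+O(n^{1-d})$.
\end{lem}
\begin{proof}
The inequalities \eqref{logc} and \eqref{chain} below are the spherical versions of those in \cite{Cha}. We have $\varphi_l(s)=\E\langle U(g),U(g')\rangle$, where $U(g)=\int x^{\otimes l}\,\Gamma_g(dx)$ has norm at most $1$. Expanding $U$ in Hermite polynomials shows that $\varphi_l$ is a power series in $s$ with nonnegative coefficients of sum at most $1$. So $\varphi_l$ is nondecreasing, and H\"older's inequality gives
\begin{equation}\label{logc}
\varphi_l(s^{3/4})\le\varphi_l(s)^{3/4}.
\end{equation}
By rotation invariance $\E\Gamma_g=\sigma$, so $\varphi_l(0)=m_l$.

Given $g,g'$, sample independently $x^1,x^2$ from $\Gamma_g$ and $y^1,y^2$ from $\Gamma_{g'}$. Let $R_{ij}=\langle x^i,y^j\rangle$. Gaussian integration by parts gives
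$$\varphi_l'(s)=\E\langle\nabla U(g),\nabla U(g')\rangle=\beta^2n\,\E\big[R_{11}^l(R_{11}^d-R_{12}^d-R_{21}^d+R_{22}^d)\big].$$
As $l$ and $d$ are even, we may drop the two middle terms. H\"older's inequality then gives
\begin{equation}\label{chain}
\varphi_l'(s)\le2\beta^2n\,\varphi_{l+d}(s).
\end{equation}
Integrating $J$ times, we obtain
\begin{equation}\label{iter}
\varphi_l(s)\le\sum_{i<J}\frac{(2\beta^2ns)^i}{i!}m_{l+id}+\frac{(2\beta^2ns)^J}{J!}\varphi_{l+Jd}(s).
\end{equation}

Call $s$ \emph{good} if $\varphi_l(s)=O(n^{-l/2})$ for every even $l$. Take $s_0=1/(8\beta^2)$ and let $J\to\infty$ in \eqref{iter}. With $Z$ standard normal, $m_{l+id}\le m_{l+2i}\le n^{-l/2-i}\E Z^{l+2i}$. Hence $\varphi_l(s_0)\le n^{-l/2}\E[Z^le^{Z^2/4}]$, and $s_0$ is good.

Suppose that $s$ is good. By \eqref{logc}, $\varphi_l(s^{3/4})=O(n^{-3l/8})$ for every even $l$. Apply \eqref{iter} at the point $s^{3/4}$ with $J=l$. Each term of the sum is $O(n^{i-(l+id)/2})=O(n^{-l/2})$. Since $d\ge4$, the remainder is $O(n^{l-3l(1+d)/8})=O(n^{-l/2})$. Thus $s^{3/4}$ is good.

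The iterates of $s_0$ under $s\mapsto s^{3/4}$ tend to $1$, so every $s<1$ is good by monotonicity. Finally, \eqref{chain} gives $\varphi_d(s)\le m_d+2\beta^2n\varphi_{2d}(s)=\kappa^{-1}+O(n^{1-d})$.
\end{proof}

\noindent{\bf Proof of Lemma \ref{meas}.} Let $f',f''$ be independent copies of $f$, and put
$$g=\sqrt s\,f+\sqrt{1-s}\,f',\qquad g'=\sqrt s\,f+\sqrt{1-s}\,f'',\qquad\mu=\E[\Gamma_g\mid f].$$
The forms $g,g'$ have correlation $s$ and are independent given $f$. So $\E\kE(\mu)=\varphi_d(s)$, and Lemma \ref{chaos} bounds the energy.

Since $\E[f\mid g]=\sqrt s\,g$, we have $\E\int f\,d\mu=\sqrt s\,\E\int g\,d\Gamma_g$. On each great circle, $g$ is a trigonometric polynomial of degree at most $d$. By Bernstein's inequality, $g\ge\max g-\beta^{-1}\max|g|$ on the cap of geodesic radius $1/(\beta d)$ around a maximum point. The relative entropy of $\Gamma_g$ with respect to $\sigma$ is nonnegative, and therefore
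$$\int g\,d\Gamma_g\ge\frac1{\beta\sqrt n}\log\int e^{\beta\sqrt n\,g}d\sigma\ge\max g-\frac{\max|g|}\beta-\frac{\sqrt n\,\log(C\beta d)}\beta.$$
Take expectations and use (T4). It remains to choose $\beta$ large and $s$ close to $1$. \hfill$\square$

\section{Persistence probability of Kostlan forms of large degree}\label{s4}
From now on $c$ and $C$ are absolute constants, and $L_k=\log(k\log k)$. We need one lemma for each bound. Both are stated in a form that also covers Weyl polynomials.

\begin{lem}\label{ball}
There is an absolute constant $A_1$ with the following property. Let $X$ be a field as in Lemma \ref{key} on $[0,\ell]\times\sph$, with unit variance and
$$\E(X(r,x)-X(r',x'))^2\le2(r-r')^2+2d|x-x'|^2.$$
Then, for $h^2=n(L_k+A_1)$,
$$\pp(|X|\le h\text{ everywhere})\ge\exp\big(-\kappa(1+\ell)/n\big).$$
\end{lem}

Given $h>0$, put $t=\sqrt{1-1/n}$. Let $w$ be the density of $\mathcal N(th,1-t^2)$ with respect to $\mathcal N(0,1)$; it is bounded. For standard normal variables $Z,Z'$ with correlation $\rho$, Mehler's formula gives
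\begin{equation}\label{mehler}
\E[Zw(Z)]=th,\qquad\E[w(Z)w(Z')]=M(t^2\rho),
\end{equation}
where, with $\mathrm{He}_i$ the Hermite polynomials,
$$M(r)=\sum_{i\ge0}\frac{\mathrm{He}_i(h)^2}{i!}r^i=\frac1{\sqrt{1-r^2}}\exp\Big(\frac{h^2r}{1+r}\Big).$$
The coefficients of this series are nonnegative. So, setting $H(s)=M(t^2|s|^{d/4})-1$, we have
\begin{equation}\label{MH}
|M(t^2\rho)-1|\le H(s)\qquad\text{whenever }|\rho|\le|s|^{d/4}.
\end{equation}

\begin{lem}\label{second}
There are absolute constants $A_2,k_0$ such that for $k\ge k_0$ and $h^2=(n-1)(L_k-A_2)$,
$$\E\big[|S|^jH(S)\big]\le Cm_j/n,\qquad0\le j\le d.$$
\end{lem}

\noindent{\bf Proof of Theorem \ref{thu}.} By \eqref{incr}, Lemma \ref{ball} applies to $f_d$ with $\ell=0$. Combined with Lemma \ref{key}(ii) and \eqref{shift}, it gives
$$-\log P^K_{n,d}\le n\kappa(L_k+A_1)/2+\kappa/n.$$
The opposite inequality is trivial for $k<k_0$, if the constant in the theorem is large. For $k\ge k_0$, take $h$ as in Lemma \ref{second} and $\mu(dx)=w(f_d(x))\sigma(dx)$. By \eqref{mehler}, \eqref{MH} and Lemma \ref{second},
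$$\E\int f_d\,d\mu=th,\qquad\E\kE(\mu)=\E[S^dM(t^2S^d)]\le(1+C/n)/\kappa.$$
Lemma \ref{key}(i) now yields
$$-2\log P^K_{n,d}\ge(1-C/n)\,n\kappa(L_k-A_2)\ge n\kappa(L_k-C),$$
where the last step uses $L_k\le2\log n$. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{mth}(a).} It is enough to consider sequences with $n\to\infty$ along which either $d$ is fixed or $d\to\infty$. In the first case, use Theorem \ref{thf}(a) with $u=0$. In the second, $k\to\infty$ and $L_k\sim E_k^2$, so Theorem \ref{thu} applies. \hfill$\square$

\medskip
\noindent{\bf Proof of Lemma \ref{ball}.} Let $\delta=(\log k)^{-1/2}\le1$. Cover the index set by cells, each the product of an interval of length at most $\delta$ and a cap of radius $\delta/\sqrt d$. By \eqref{size}, the number of cells needed is
$$N\le(1+\ell)\sqrt{\log k}\,(Cd\log k)^{(n-1)/2}\le(1+\ell)\,\kappa\,e^{Cn}(k\log k)^{n/2}.$$
Compare $X$ with $\sqrt2(\xi_0r+\sqrt d\langle\xi,x\rangle)$, where $(\xi_0,\xi)$ is standard Gaussian in $\R^{1+n}$. The Sudakov--Fernique inequality shows that the expected supremum of $X$ on a cell is at most $3\delta\sqrt n$.

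Assume $A_1\ge9$, so that $h\ge3\delta\sqrt n$. Note also that $\delta^2h^2\le n(2+A_1)$. By concentration, the probability that $|X|$ exceeds $h$ on a given cell is at most
$$p:=2e^{-h^2/2+3\delta\sqrt n\,h}\le2(k\log k)^{-n/2}\exp\big(-n(A_1/2-3\sqrt{2+A_1})\big).$$
For $A_1$ large, $p\le1/2$ and $2Np\le\kappa(1+\ell)/n$. By (T3), the probability in the lemma is at least $(1-p)^N\ge e^{-2Np}$. \hfill$\square$

\medskip
\noindent{\bf Proof of Lemma \ref{second}.} Under the law of $S$ weighted by $|S|^j/m_j$, the variables $|S|^{d-j}$ and $H(S)$ are positively correlated, as both increase with $|S|$. So it suffices to treat $j=d$.

Let $\widetilde\pp$ be the law weighted by $\kappa S^d$; we must show that $\widetilde\E H(S)\le C/n$. Put
$$Y=-\tfrac d4\log|S|,\qquad y_0=3\log n,\qquad\psi(y)=\exp\Big(\frac{h^2}{1+e^y}\Big).$$
On $\{Y>y_0\}$ we have $H(S)\le M(n^{-3})-1\le C/n$. Everywhere we have $H(S)\le\sqrt n\,\psi(Y)$. We claim that
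\begin{equation}\label{claim}
\psi(y)\,\widetilde\pp(Y\le y)\le e^{-\sqrt n},\qquad0<y\le y_0.
\end{equation}
Given this, an integration by parts gives
$$\widetilde\E[\psi(Y);Y\le y_0]\le e^{-\sqrt n}\Big(1+\int_0^{y_0}\frac{-\psi'(y)}{\psi(y)}\,dy\Big)\le e^{-\sqrt n}(1+h^2),$$
and the lemma follows.

To prove \eqref{claim}, use \eqref{cap} and \eqref{size} to get
\begin{equation}\label{tail}
\widetilde\pp(Y\le y)\le\kappa\,(1-e^{-8y/d})^{(n-1)/2}\le(C_1y/k)^{(n-1)/2}
\end{equation}
for an absolute constant $C_1\ge1$. Set $A_2=\log C_1+3$, and take $k_0$ so large that $L_k-A_2\ge\log k$.

\smallskip
\noindent{\it The range $y\le\sqrt k$.} Since $2/(1+e^y)=1-\tanh(y/2)$, the second bound in \eqref{tail} gives
$$\frac2{n-1}\log\big(\psi(y)\widetilde\pp(Y\le y)\big)\le-3+\log(y\log k)-\tanh(y/2)\log k.$$
For $y\le2$, we have $\tanh(y/2)\ge y/3$. For $2\le y\le\sqrt k$, we have $\tanh(y/2)\ge3/4$ and $\log y\le\frac12\log k$. As $\log a-a/4\le1$ for all $a>0$, the right side is at most $-2$ in both cases. This proves \eqref{claim} in this range.

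\smallskip
\noindent{\it The range $\sqrt k\le y\le y_0$.} If this range is not empty and $k_0$ is large, then $k=d\le9\log^2n$. Put $a=e^{-8y/d}$. For $d\ge96$ we have $a\ge n^{-1/4}$, and for $k_0$ large,
$$\log\psi(y)\le h^2e^{-y}\le2(n-1)(\log k)\,e^{-\sqrt k/2}a\le(n-1)a/4.$$
The first bound in \eqref{tail} is at most $n^{d/2}e^{-(n-1)a/2}$. So the left side of \eqref{claim} is at most $\exp(5\log^3n-(n-1)n^{-1/4}/4)\le e^{-\sqrt n}$. \hfill$\square$

\section{Persistence probability of Weyl polynomials}\label{s5}
We write
$$\lambda=\frac d{n+d},\qquad B=\frac1n\sqrt{\frac{2d}\pi},\qquad\Lambda=F(\lambda)+B.$$
Let $e_d(z)=\sum_{j\le d}z^j/j!$ and $\pi_z(j)=z^j/(j!\,e_d(z))$ for $0\le j\le d$. Thus $\pi_z$ is a truncated Poisson law, and we let $\pi_\infty$ be the point mass at $d$. In polar coordinates, the normalized Weyl polynomial is
$$X(z,x)=\frac{W_d(\sqrt z\,x)}{\sqrt{e_d(z)}}=\sum_{j=0}^d\sqrt{\pi_z(j)}\,f_j(x),\qquad z\in[0,\infty],\ x\in\sph.$$
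For a finite positive measure $\nu$ on $[0,\infty)$ with total mass $|\nu|$, put
$$\nu_j=\int\sqrt{\pi_z(j)}\,\nu(dz),\qquad I(\nu)=\sum_{j\text{ even}}\nu_j^2/\kappa_j.$$
Then $I(\nu)$ is the energy of $\nu\otimes\sigma$. The next lemma says that $X$ has capacity $(1+o(1))\kappa\Lambda$.

\begin{lem}\label{capa}
Suppose that $n\to\infty$ and $d\to\infty$.
\begin{itemize}
\item[(i)] There are $c_j\ge0$, indexed by the even $j\le d$, such that $\sum_jc_j\sqrt{\pi_z(j)}\ge1$ for all $z$ and $\sum_jc_j^2\kappa_j\le(1+o(1))\kappa\Lambda$.
\item[(ii)] There is a measure $\nu$ on $[d/2,\infty)$ with $|\nu|\ge(1-o(1))\kappa\Lambda$ and $I(\nu)\le(1+o(1))\kappa\Lambda$.
\end{itemize}
\end{lem}

\noindent{\bf Proof of Theorem \ref{mth}(b).} Again we may assume that $d$ is fixed or that $d\to\infty$.

\smallskip
\noindent{\it Fixed degree.} Here $\Lambda\to1$. If $W_d\le0$ then $f_d\le0$, so $P^W_{n,d}\le P^K_{n,d}$. Conversely, fix $\ep>0$. By (T4), \eqref{incr} and concentration, there is $D=D(\ep,d)$ such that, with probability tending to one,
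$$|W_d(x)|\le(E_d+\ep)\sqrt n\,p(x)\quad\text{for all }x\in\R^n,\qquad\text{where }p(x)=|x|^d/\sqrt{d!}+D.$$
By \eqref{shift}, the coefficient vector of $p$ in the basis $x^\alpha/\sqrt{\alpha!}$ has squared norm $\kappa+D^2$. Lemma \ref{key}(ii), applied to $W_d/p$, gives the matching lower bound.

\smallskip
\noindent{\it Lower bound on the probability for $d\to\infty$.} We first bound the length $\ell$ of the curve $r\mapsto(\sqrt{\pi_{r^2}(j)})_j$, $0\le r\le\infty$. Its speed is $\sqrt{\mathrm{Var}(\pi_{r^2})}/r$.

The mean of $\pi_z$ is $z(1-\pi_z(d))$, and its variance is $z$ times the derivative of the mean. Since $\pi_z(d)$ increases with $z$, the variance is at most $z$. For $z\ge4d$, the bound $\pi_z(d-i)\le(d/z)^i$ shows that the variance is also at most $Cd/z$. Hence $\ell\le2\sqrt d+C$.

Parametrize the curve by arc length. By \eqref{incr}, $X$ then satisfies the hypothesis of Lemma \ref{ball}, and $(1+\ell)/n\le C\Lambda$. Apply Lemma \ref{key}(ii) with $v=\sum_jc_jv_j$, where the $c_j$ come from Lemma \ref{capa}(i) and the mutually orthogonal $v_j$ from \eqref{shift}. We get
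$$-\log P^W_{n,d}\le(1+o(1))\,n(L_k+A_1)\kappa\Lambda/2+C\kappa\Lambda=(1+o(1))\,nE_k^2\kappa\Lambda/2.$$

\smallskip
\noindent{\it Upper bound on the probability for $d\to\infty$.} Take $\nu$ from Lemma \ref{capa}(ii) and $h$ from Lemma \ref{second}. Define
$$\omega_z=\sum_{j\ge d/4}\pi_z(j),\qquad X^*(z,x)=\omega_z^{-1/2}\sum_{j\ge d/4}\sqrt{\pi_z(j)}\,f_j(x),\qquad\mu=w(X^*)\,\nu\otimes\sigma.$$
The laws $\pi_z$ increase stochastically with $z$, so $\omega_z\ge\omega_{d/2}\to1$ on the support of $\nu$. As $X-\sqrt{\omega_z}X^*$ is independent of $X^*$, \eqref{mehler} gives
$$\E\int X\,d\mu=th\int\sqrt{\omega_z}\,\nu(dz)=(1-o(1))\,h|\nu|.$$
The correlation of $X^*(z,x)$ and $X^*(z',x')$ is at most $|\langle x,x'\rangle|^{d/4}$ in absolute value. By \eqref{mehler}, \eqref{MH} and Lemma \ref{second},
$$\E\kE(\mu)\le\sum_{j=0}^d\nu_j^2\big(\E S^j+\E[|S|^jH(S)]\big)\le I(\nu)+\frac Cn\sum_{j=0}^d\nu_j^2m_j.$$
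For odd $j$, we have $\pi_z(j)^2\le2\pi_z(j-1)\pi_z(j+1)$ and $m_j^2\le m_{j-1}m_{j+1}$. By the Cauchy--Schwarz inequality,
$$\nu_j^2m_j\le\sqrt2\,\nu_{j-1}\nu_{j+1}\sqrt{m_{j-1}m_{j+1}}\le\nu_{j-1}^2m_{j-1}+\nu_{j+1}^2m_{j+1}.$$
Hence $\E\kE(\mu)\le(1+C/n)I(\nu)$. Lemma \ref{key}(i) gives $-\log P^W_{n,d}\ge(1-o(1))h^2\kappa\Lambda/2$, and $h^2\sim nE_k^2$. \hfill$\square$

\medskip
It remains to prove Lemma \ref{capa}. We first record some identities. Let $\gamma_i=4^{-i}\binom{2i}i\sim(\pi i)^{-1/2}$. Let $\tau=\sin^2\vartheta$, with $\vartheta$ uniform on $(0,\pi/2)$. Then
$$\E\tau^i=\gamma_i,\qquad\sum_i\gamma_iq^i=(1-q)^{-1/2},\qquad F(q)=\E(1-q\tau)^{-1/2}=\sum_i\gamma_i^2q^i.$$
Consequently, for $0\le q\le q'<1$,
\begin{equation}\label{Fb}
F(q)\ge\max\Big(1,\,c\log\frac1{1-q}\Big),\qquad F(q')-F(q)\le C\log\frac{1-q}{1-q'}.
\end{equation}
In particular, if $B$ stays bounded away from $0$, then $d/n\to\infty$ and $\Lambda\to\infty$.

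To describe $\pi_z$ outside the ball, let $\theta_i=\prod_{l<i}(1-l/d)$, which vanishes for $i>d$. Let $Q(q)=\sum_i\theta_iq^i$. With $q=d/z$,
\begin{equation}\label{ext}
\pi_z(d-i)=\theta_iq^i/Q(q),\qquad1-\frac{i^2}{2d}\le\theta_i\le1,\qquad\theta_{2i}\le e^{-i^2/d}.
\end{equation}
For the inside of the ball, \eqref{rec} gives $\gamma_a\kappa_{2a}=(n/2)_a/a!$, where $(\cdot)_a$ is the rising factorial. Therefore
\begin{equation}\label{V}
V:=\sum_{a\le d/2}\gamma_a\kappa_{2a}=\frac{\Gamma(\frac{n+d}2+1)}{\Gamma(\frac n2+1)\Gamma(\frac d2+1)}=\kappa\,\gamma_{d/2}\,\frac{n+d}n=\kappa\,(B+o(\Lambda)).
\end{equation}

\medskip
\noindent{\bf Proof of Lemma \ref{capa}(i).} Fix a large $A$. We treat three ranges of $z$ with three sequences. For a sequence $(c_j)$, call $\sum_jc_j\sqrt{\pi_z(j)}$ its \emph{value} at $z$, and $\sum_jc_j^2\kappa_j$ its \emph{cost}. By \eqref{rec}, $\kappa_{d-2i}\le\kappa\lambda_*^i$ with $\lambda_*=(d-1)/(n+d-2)$. By \eqref{Fb}, $F(\lambda_*)=F(\lambda)+o(1)$.

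\smallskip
\noindent{\it The range $z\ge d+A\sqrt d$.} Take $c_{d-2i}=\gamma_i$. The cost is at most $\kappa F(\lambda_*)$. For large $d$ we have $1-q\ge A/(2\sqrt d)$. By \eqref{ext}, $Q(q)\le(1-q)^{-1}$, and the value is at least
$$\sqrt{1-q}\,\sum_{i\ge0}\gamma_i\Big(1-\frac{2i^2}d\Big)q^i\ge1-\frac C{d(1-q)^2}\ge1-\frac C{A^2}.$$

\smallskip
\noindent{\it The range $z\le d-A\sqrt d$.} Take $c_{2a}=\sqrt{\gamma_a}$. The cost is $V$. By Chebyshev's inequality, the value satisfies
$$\frac{e_{d/2}(z/2)}{\sqrt{e_d(z)}}\ge\pp\big(\mathrm{Poi}(z/2)\le d/2\big)\ge1-\frac2{A^2}.$$

\smallskip
\noindent{\it The range $|z-d|\le A\sqrt d$.} Stirling's formula gives $\pi_z(j)\ge c_Ad^{-1/2}$ for $d-\sqrt d\le j\le d$. Take $c_j=C_Ad^{-1/4}$ for the even $j$ in this window, and $c_j=0$ otherwise. For $C_A$ large, the value is at least $1$. The cost is at most
$$C_A^2\,\kappa\,d^{-1/2}\min\Big(1+\sqrt d,\ \frac1{1-\lambda_*}\Big)=O_A\big(\kappa\min(1,d^{-1/2}+B)\big).$$
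This is $o(\kappa\Lambda)$, by the remark after \eqref{Fb}.

\smallskip
The termwise maximum of the three sequences has value at least $1-C/A^2$ for every $z$. By \eqref{V}, its cost is at most $(1+o(1))\kappa\Lambda$. Divide it by $1-C/A^2$, and let $A\to\infty$ slowly. \hfill$\square$

\medskip
\noindent{\bf Proof of Lemma \ref{capa}(ii).} We build one measure outside the ball and one inside.

\smallskip
\noindent{\it The outer measure.} Define $\nu^{\rm o}$ on $[d,\infty)$ by
$$\int\psi\,d\nu^{\rm o}=\kappa\,\E\Big[\sqrt{Q(\lambda\tau)}\;\psi\Big(\frac d{\lambda\tau}\Big)\Big].$$
By \eqref{ext}, $\nu^{\rm o}_{d-2i}=\kappa\sqrt{\theta_{2i}}\,\gamma_i\lambda^i$. By \eqref{rec},
$$\frac{\theta_{2i}\,\kappa}{\kappa_{d-2i}}=\prod_{l<i}\frac{(d-2l)(n+d-2l-2)}{d^2}\le\lambda^{-i}.$$
Thus $I(\nu^{\rm o})\le\kappa F(\lambda)$.

To bound the mass, let $\lambda_1=\min(\lambda,1-d^{-1/2}\log d)$. For $q\le\lambda_1$, \eqref{ext} gives
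$$Q(q)\ge\frac1{1-q}-\frac1{d(1-q)^3}\ge\frac{1-(\log d)^{-2}}{1-q}.$$
Since $Q$ is increasing, $|\nu^{\rm o}|\ge\kappa\,\E\sqrt{Q(\lambda_1\tau)}\ge(1-o(1))\kappa F(\lambda_1)$. If $\lambda_1<\lambda$, then \eqref{Fb} shows that $\Lambda\ge c\log d+B$ and
$$F(\lambda)-F(\lambda_1)\le C\log\big((1+2B)\log d\big)=o(\Lambda).$$
So in all cases $|\nu^{\rm o}|\ge\kappa(F(\lambda)-o(\Lambda))$.

If $B=o(\Lambda)$, the choice $\nu=\nu^{\rm o}$ proves (ii). By passing to subsequences, we may therefore assume that $B/\Lambda$ is bounded away from $0$. Then $B$ is bounded away from $0$, so $\Lambda\to\infty$. Hence $B\to\infty$, that is, $n^2/d\to0$.

\smallskip
\noindent{\it The inner measure.} Let $\chi$ be the chi-square law with $n$ degrees of freedom, and put
$$\nu^{\rm i}(dz)=\mathbf 1_{[d/2,d]}(z)\sqrt{e_d(z)}\,\chi(dz).$$
Since $\int z^a\chi(dz)=2^a(n/2)_a$, we have
$$\nu^{\rm i}_{2a}\le\frac{2^a(n/2)_a}{\sqrt{(2a)!}}=\sqrt{\gamma_a}\,\kappa_{2a}.$$
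Thus $I(\nu^{\rm i})\le V$.

For $z\le d-\sqrt{Bd}$, Chebyshev's inequality gives $e^{-z}e_d(z)\ge1-1/B$. Moreover, $n\sqrt{B/d}\to0$ and $2^{-n/2}\to0$. Consequently,
$$|\nu^{\rm i}|\ge\frac{1-o(1)}{2^{n/2}\Gamma(n/2)}\int_{d/2}^{d-\sqrt{Bd}}z^{n/2-1}dz=(1-o(1))\frac{(d/2)^{n/2}}{\Gamma(n/2+1)}.$$
By \eqref{V}, $V\le(\frac{n+d}2+1)^{n/2}/\Gamma(\frac n2+1)$. As $n^2/d\to0$, we obtain $|\nu^{\rm i}|\ge(1-o(1))V$.

\smallskip
\noindent{\it The sum.} Take $\nu=\nu^{\rm o}+\nu^{\rm i}$. By \eqref{V}, its mass is at least $(1-o(1))\kappa\Lambda$. By \eqref{ext}, the cross term in $I(\nu)$ is
$$2\sum_{i\le d/2}\frac{\nu^{\rm o}_{d-2i}\,\nu^{\rm i}_{d-2i}}{\kappa_{d-2i}}\le2\kappa\sum_{i\le d/2}e^{-i^2/(2d)}\gamma_i\sqrt{\gamma_{d/2-i}}\le C\kappa.$$
Indeed, the terms with $i\le d/4$ contribute at most $Cd^{-1/4}\sum_ie^{-i^2/(2d)}(i+1)^{-1/2}\le C$ to the last sum, and the others at most $de^{-d/32}$. Since $\Lambda\to\infty$, we conclude that
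$$I(\nu)\le\kappa F(\lambda)+V+C\kappa=(1+o(1))\kappa\Lambda.\eqno\square$$

\end{document}
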